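\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{openproblem}[theorem]{Open problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
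\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gw}{\overline{\Gamma}_{\mathrm{w}}}

\title{\bf On the recognition of almost simple groups\\ by their generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The generating graph of a finite group records which pairs of elements generate the group. Lucchini, Mar\'oti and Roney-Dougal proved that symmetric groups and sufficiently large simple groups are determined by this graph. We show that almost simple groups are not, even when the graph has no isolated vertices: for every odd prime $r$, we construct $r$ pairwise non-isomorphic almost simple groups of non-zero spread with isomorphic generating graphs. The isomorphisms preserve element orders and generating sets of every size. Cameron, Lucchini and Roney-Dougal [Trans. Amer. Math. Soc. 370 (2018), 6751--6770] asked whether every automorphism of the weighted reduced generating graph of an insoluble group of non-zero spread comes from an automorphism of the group. We answer this question in the negative, and show that the index of the group automorphisms among the graph automorphisms is unbounded.
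\end{abstract}

\medskip

\noindent {\bf Keywords}\\
almost simple groups; generating graphs; spread; graph automorphisms; maximal subgroups; semilinear groups

\bigskip
\noindent {\bf 2020 Mathematics Subject Classification}\\
{\it Primary}: 20D60, 05C25
{\it Secondary}: 20D06, 20E28, 20F05

\section{Introduction}

By work of Steinberg \cite{St62} and of Aschbacher and Guralnick \cite{AG}, two elements suffice to generate any finite simple group. Guralnick and Kantor \cite{GK} and Stein \cite{Stein} later showed that one of the two may be any prescribed non-identity element. A finite group with this stronger property is said to have \textit{non-zero spread}. In 2021, Burness, Guralnick and Harper \cite{BGH} proved that these are exactly the finite groups whose proper quotients are all cyclic. The basic insoluble examples are therefore the almost simple groups that are cyclic modulo the socle.

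The generating pairs of a finite group $G$ are the edges of its generating graph $\Gamma(G)$, which goes back to Liebeck and Shalev \cite{LS}. The recognition problem for this graph asks when $\Gamma(G)\cong\Gamma(H)$ forces $G\cong H$. Some restriction is needed, since the graph has no edges at all if $G$ requires three generators. The natural setting is that of groups of non-zero spread, where every vertex lies on an edge. In 2017, Lucchini, Mar\'oti and Roney-Dougal \cite{LMR} proved that symmetric groups and sufficiently large simple groups are determined by their generating graphs. Their results leave open the case of general almost simple groups of non-zero spread. To our knowledge, no two non-isomorphic insoluble groups of non-zero spread were known to have the same generating graph.

Cameron, Lucchini and Roney-Dougal \cite{CLR} studied the corresponding problem for automorphisms. Vertices with the same neighbours can be permuted freely, so $\Aut(\Gamma(G))$ is very large for a trivial reason. They therefore identified such vertices, and labelled each resulting class by its size. This gives the weighted reduced generating graph $\Gw(G)$, on which $\Aut(G)$ acts, and they asked the following.

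\begin{question}[\cite{CLR}, Question 5.11]\label{CLRq}
Let $G$ be an insoluble group of non-zero spread. Is $\Aut(\Gw(G))$ equal to $\Aut(G)$?
\end{question}

They obtained a positive answer, by computer, for the almost simple groups of non-zero spread with socle of order less than $10000$ (see \cite{CLR}, Theorem 5.12), and for two subgroups of $S_5\wr S_2$. In this paper, we show that both problems have a negative answer.

\begin{theoremA}
Let $r$ be an odd prime, and let $p$ be a prime with $p\equiv1\pmod{r^2}$. There exist $r$ pairwise non-isomorphic almost simple groups of non-zero spread, with socle $\PSL_{r^2}(p^{r^2})$, whose generating graphs are isomorphic. More precisely, if $G$ and $H$ are any two of them, then there is a bijection $\theta\colon G\to H$ that preserves element orders and satisfies
$$
\langle Y\rangle=G\quad\Longleftrightarrow\quad\langle\theta(Y)\rangle=H
\qquad\mbox{for every subset }Y\subseteq G\,.
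$$
\end{theoremA}

\begin{theoremB}
Let $r$ be an odd prime, and let $p$ be a prime with $p\equiv1\pmod r$ and $p\not\equiv1\pmod{r^2}$. There exists an almost simple group $G$ of non-zero spread, with socle $\PSL_{r^2}(p^{r^3})$, such that
$$
\big|\Aut(\Gw(G))\big|\geq r\,\big|\Aut(G)\big|\,.
$$
In particular, Question~\ref{CLRq} has a negative answer.
\end{theoremB}

By Dirichlet's theorem, infinitely many primes $p$ are available for each $r$. The first socles that occur are $\PSL_9(19^9)$ in Theorem A and $\PSL_9(7^{27})$ in Theorem B.

The maximal subgroups of a finite group are its maximal non-generating subsets, so the bijection in Theorem A carries the maximal subgroups of $G$ onto those of $H$. Moreover, for every $d$, the two groups have the same probability of being generated by $d$ random elements; that is, they have the same probabilistic zeta function. They also share all the graphs $\Gamma_{a,b}$ on tuples introduced by Acciarri and Lucchini \cite{AL}, who observed that these graphs do not determine an arbitrary finite group.

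The closest earlier construction that we know is due to Bian and Yang \cite{BY}. They use extensions of linear groups by products of diagonal and field automorphisms to obtain non-isomorphic almost simple groups with the same multiset of character degrees. Our groups are extensions of this kind, and we distinguish them by the same calculation (Lemma~\ref{iso}). The comparison of generating sets rests on Aschbacher's theorem \cite{Asch} and on an explicit matching between cosets. The latter uses the norm map behind Shintani descent \cite{Shintani}, which was applied to generation problems by Burness and Guest \cite{BG}. The classification of finite simple groups enters in Lemma~\ref{criterion}.

Section 2 contains the background results. Theorems A and B are proved in Sections 3 and 4, and Section 5 lists some questions that remain.

\section{Preliminaries}

All groups are finite unless they are explicitly taken over an algebraically closed field, and maps act on the left.

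\subsection{Generating graphs}

\begin{definition}[Generating graph]
Let $G$ be a non-cyclic group. The graph $\Gamma(G)$ has the non-identity elements of $G$ as vertices, with $x$ and $y$ joined when $\langle x,y\rangle=G$. Thus $G$ has non-zero spread exactly when $\Gamma(G)$ has no isolated vertices.
\end{definition}

\begin{definition}[Weighted reduced generating graph]
Two vertices of $\Gamma(G)$ are \textit{twins} if they have the same neighbours. The vertices of $\Gw(G)$ are the classes of twins, two classes being joined when their members are joined in $\Gamma(G)$. The \textit{weight} of a class is its cardinality, and $\Aut(\Gw(G))$ is the group of graph automorphisms that preserve weights.
\end{definition}

Every automorphism of $\Gamma(G)$ induces an element of $\Aut(\Gw(G))$. In \cite{CLR} and \cite{LMR} the identity is also counted as a vertex. For non-cyclic groups of non-zero spread it is then the only isolated vertex, so the convention does not affect our results.

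\subsection{Almost simple groups}

A group $G$ is \textit{almost simple} with socle $S$ if $S\leq G\leq\Aut(S)$, where $S$ is non-abelian simple and is identified with its group of inner automorphisms. An isomorphism between two such groups is conjugation by the element of $\Aut(S)$ that it induces on $S$. Hence two of them are isomorphic if and only if they are conjugate in $\Aut(S)$, and $\Aut(G)=N_{\Aut(S)}(G)$.

For $n\geq3$ and $q$ a power of the prime $p$, the group $\Aut(\PSL_n(q))$ is generated by $\PGL_n(q)$, the automorphism $\varphi$ that raises matrix entries to the $p$-th power, and the inverse-transpose automorphism $\gamma$. Moreover, $\PGaL_n(q)=\PGL_n(q)\langle\varphi\rangle$ (see \cite{KL}, Chapter 2).

\subsection{Simple groups of Lie type}

Let $L$ be a simple group of Lie type in characteristic $\ell$, other than the Tits group. We write $O(L)$ for its group of outer diagonal automorphisms. We write $\Phi(L)$ for the cyclic subgroup of $\Aut(L)$ generated by the standard Frobenius map $x_\alpha(\lambda)\mapsto x_\alpha(\lambda^\ell)$ of the ambient algebraic group.

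\begin{lemma}\label{Lie}
Let $L$ be as above, and let $r$ be an odd prime.
\begin{enumerate}[label={\rm(\roman*)}]
\item $L$ has an elementary abelian $\ell$-subgroup of rank at least $|\Phi(L)|/2$.
\item If $r^2$ divides $|O(L)|$, then either $L=\PSL_m(s)$ with $r^2\mid\gcd(m,s-1)$, or $L=\PSU_m(s)$ with $r^2\mid\gcd(m,s+1)$. In both cases, $L$ has an elementary abelian $\ell$-subgroup of rank at least $\lfloor m/2\rfloor^2$.
\item If $r^2$ does not divide $|O(L)|$ and $x\in\Aut(L)$ is an $r$-element, then the coset $Lx^r$ contains an $\Aut(L)$-conjugate of $\phi^r$, for some $r$-element $\phi\in\Phi(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the description of root subgroups and of $\Out(L)$ in \cite{GLS}, Theorems 2.4.1 and 2.5.12.

For (i), take the centre of a root subgroup, choosing a short root if $L$ has type ${}^3D_4$. For (ii), note that $|O(L)|\leq4$ unless $L$ is linear or unitary. The required subgroup is the centre of the unipotent radical of the stabilizer of a subspace of dimension $\lfloor m/2\rfloor$, totally isotropic in the unitary case.

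For (iii), the group $\Out(L)$ is a split extension of $O(L)$ by a group containing $\Phi(L)$ with index at most $2$, except in the untwisted type $D_4$. In that case $O(L)$ is a $2$-group and the complement is $\Phi(L)\times S_3$. Hence $\Out(L)$ has a Sylow $r$-subgroup $R=R_0R_1$, where $R_1\leq\Phi(L)$ and $R_0$ is a normal subgroup of $R$ of order at most $r$. Since $R_0$ is central in $R$, every $r$-th power in $R$ is the $r$-th power of an element of $R_1$. The image of $x$ is conjugate to an element of $R$, and (iii) follows.
\end{proof}

\begin{lemma}\label{tensor}
Let $L$ be a simple group of Lie type in characteristic $p\geq5$, and let $W$ be an irreducible module over $\overline{\F}_p$ for its full covering group. Suppose that $W$ is not self-dual, and that its isomorphism class is fixed by an $\Aut(L)$-conjugate of an element of $\Phi(L)$ of odd prime order $r$. Then $\dim W$ is the $r$-th power of an integer.
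\end{lemma}

\begin{proof}
After twisting $W$ by an automorphism, we may assume that the given element lies in $\Phi(L)$. As $p\geq5$, the group $L$ is not a Suzuki or Ree group, and its full covering group is the simply connected version of $L$. The irreducible modules in type ${}^3D_4$ are self-dual, since the Weyl group of $D_4$ contains $-1$. So $L={}^d\Sigma(p^e)$ for a root system $\Sigma$ and some $d\in\{1,2\}$, and $|\Phi(L)|=de$.

By Steinberg's restriction and tensor product theorems \cite{St63},
$$
W\cong W_0\otimes W_1^{(p)}\otimes\cdots\otimes W_{e-1}^{(p^{e-1})}
$$
for uniquely determined restricted irreducible modules $W_i$. Twisting by the standard Frobenius map shifts these factors cyclically, and applies a graph automorphism to one of them if $d=2$. Since $r$ is odd, an element of order $r$ in $\Phi(L)$ induces a translation of order $r$ on the index set $\Z/e\Z$. The numbers $\dim W_i$ are constant on the orbits of this translation, which all have length $r$. Their product is therefore an $r$-th power.
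\end{proof}

\subsection{Subgroups of semilinear groups}

In this subsection, $r$ is an odd prime, $p\equiv1\pmod r$ is a prime, and $F$ is a field of order $q=p^f$, where $f>1$ is a power of $r$. Let $V$ be an $F$-space of dimension $n=r^2$. Once a basis is chosen, an invertible semilinear map has the form $v\mapsto A\tau(v)$ with $A\in\GL_n(F)$ and $\tau\in\Aut(F)$. We call $A$ its \textit{matrix}. In this setting, Aschbacher's theorem reads as follows.

\begin{theorem}[\cite{Asch}; \cite{KL}, Theorem 1.2.1 and Table 3.5.A]\label{Asch}
Let $H\leq\PGaL(V)$ be a subgroup not containing $\PSL(V)$. Then one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item $H$ stabilizes a proper non-zero subspace of $V$, or a decomposition of $V$ as a direct sum of at least two subspaces of equal dimension, or a subfield of $\End_F(V)$ of degree $r$ over $F$.
\item In some basis, every element of $H$ has a lift whose matrix has entries in the subfield $F_1$ with $[F:F_1]=r$.
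\item In some basis, every element of a subgroup of index at most $2$ in $H$ has a lift whose matrix is a Kronecker product of two $r\times r$ matrices.
\item There is an invertible symmetric matrix $B$ such that every lift $v\mapsto A\tau(v)$ of an element of $H$ satisfies $A^{\mathsf T}BA\in F^\times\tau(B)$.
\item $H$ is almost simple, with socle $L<\PSL(V)$. The corresponding representation of the full covering group of $L$ is absolutely irreducible, is not self-dual, and cannot be realized over a proper subfield of $F$.
\end{enumerate}
\end{theorem}

Case (i) collects the classes $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C_3$, while (ii)--(v) are $\mathcal C_5$, $\mathcal C_7$, $\mathcal C_8$ and $\mathcal S$. The class $\mathcal C_4$ is empty because $n=r^2$. The class $\mathcal C_6$ is empty because it requires $f$ to be the order of $p$ modulo $r$. There are no symplectic or unitary members of $\mathcal C_8$, because $n$ and $f$ are odd.

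\begin{lemma}\label{rank}
Let $\ell\neq p$ be a prime. Every elementary abelian $\ell$-subgroup $Q$ of $\PGL(V)$ has rank at most $n+1$.
\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure of $F$. The commutator of two lifts of elements of $Q$ is a scalar whose order divides both $\ell$ and $n$. This defines an alternating form on $Q$. Let $Q_0$ be a maximal totally isotropic subgroup, so that $Q_0^\perp=Q_0$. The preimage of $Q_0$ is abelian and consists of semisimple elements. It is therefore diagonalizable, and $Q_0$ has rank at most $n-1$.

If $\ell\neq r$, then the form is trivial and $Q=Q_0$. If $\ell=r$, then $Q/Q_0$ acts semiregularly on the set of weights of the preimage of $Q_0$. Hence $|Q:Q_0|\leq n=r^2$, and the bound follows.
\end{proof}

\subsection{A norm equation}

Let $F/F_0$ be an extension of finite fields of degree $n$, with Galois group $\langle\sigma\rangle$, and let $V$ be a finite-dimensional $F$-space.

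\begin{definition}[Admissible elements]
An element $u\in\GL(V)$ is \textit{admissible} if its minimal polynomial over $F$ is square-free and has coefficients in $F_0$. In this case $F[u]\cong F\otimes_{F_0}F_0[u]$, so $\sigma$ extends to an automorphism $\sigma_u$ of the ring $F[u]$ that fixes $u$. For $c\in F[u]$, we set
$$
N_u(c)\coloneqq c\,\sigma_u(c)\cdots\sigma_u^{n-1}(c)\,.
$$
If $\lambda\in F_0^\times$, then $\lambda u$ is admissible too, with $F[\lambda u]=F[u]$ and $N_{\lambda u}=N_u$.
\end{definition}

\begin{lemma}\label{norm}
If $u$ is admissible, then there is $c\in F[u]^\times$ such that $N_u(c)=u$.
\end{lemma}

\begin{proof}
The algebra $F_0[u]$ is a direct product of finite fields $K_i$. Each $F\otimes_{F_0}K_i$ is a product of finite field extensions of $K_i$. On this factor, $N_u$ is the algebra norm to $K_i$, that is, the product of the field norms. Norms between finite fields are surjective, so $N_u$ maps $F[u]^\times$ onto $F_0[u]^\times$.
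\end{proof}

\section{The proof of Theorem A}

We work in a setting that covers both theorems. Throughout this section, $r$ is an odd prime, $p$ is a prime, $b\geq0$ is an integer, and
$$
n\coloneqq r^2\,,\qquad q_0\coloneqq p^{r^b}\,,\qquad q\coloneqq q_0^{\,n}\,.
$$
We assume that $q_0\equiv1\pmod n$. By Fermat's little theorem, $p\equiv1\pmod r$; in particular, $p\geq7$. Put $F=\F_q$ and $F_0=\F_{q_0}$, and let $\sigma$ be the automorphism $\lambda\mapsto\lambda^{q_0}$ of $F$. Finally, let $V=F^n$ and $S=\PSL(V)$. Theorem A will be the case $b=0$.

\medskip

\noindent\textbf{Idea of the proof.} We define $r$ cyclic extensions $G_k$ of $S$, all containing a common subgroup $D$ of index $r$. A determinant condition leaves these groups with few kinds of maximal subgroup. As a result, a subset generates $G_k$ precisely when it is not contained in $D$ and has no common fixed point on a certain set $\Omega$, which does not depend on $k$. It is then enough to match the elements of $G_k\setminus D$ with those of $G_l\setminus D$ in a way that preserves fixed points on $\Omega$. We do this by multiplying each element by a polynomial in a high power of itself. The power is chosen so that no fixed point is disturbed, and the polynomial is chosen, by solving a norm equation, so that the product lies in $G_l$.

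\subsection{The groups $G_k$}

Let $\widetilde X$ be the group of invertible semilinear maps of $V$ whose field automorphism lies in $\langle\sigma\rangle$, and let $X=\widetilde X/F^\times\leq\PGaL(V)$. Fix a generator $\omega$ of $F^\times$. For $g\in\widetilde X$, define $j(g),\nu(g)\in\Z/n\Z$ by
$$
g(v)=A\,\sigma^{j(g)}(v)\,,\qquad\det A\in\omega^{\nu(g)}(F^\times)^n\,,
$$
where $(F^\times)^n$ is the group of $n$-th powers. For every $\lambda\in F^\times$, the quotient $\sigma(\lambda)/\lambda=\lambda^{q_0-1}$ is an $n$-th power. It follows that $\nu$ is a homomorphism and does not depend on the basis. Both $j$ and $\nu$ vanish on scalars, so they are defined on $X$. The map $(\nu,j)\colon X\to(\Z/n\Z)^2$ is surjective, with kernel $S$.

\begin{definition}
For every unit $k$ of $\Z/n\Z$, set
$$
G_k\coloneqq\{x\in X:\nu(x)=k\,j(x)\}\,.
$$
Moreover, set
$$
I\coloneqq\{k\in\Z/n\Z:k\equiv1\!\!\pmod r\}\,,\qquad D\coloneqq\{x\in X:\nu(x)=j(x)\in r\Z/n\Z\}\,.
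$$
\end{definition}

Each $G_k$ is almost simple with socle $S$, and $G_k/S$ is cyclic of order $r^2$. The set $I$ is a multiplicative group of order $r$. For every $k\in I$, the group $D$ is the unique maximal subgroup of $G_k$ containing $S$, and both $j(x)$ and $\nu(x)$ are units when $x\in G_k\setminus D$.

\begin{lemma}\label{iso}
Let $k,l\in I$. Then $G_k\cong G_l$ if and only if $l=p^ik$ for some $i$. Moreover, $\varphi^iG_k\varphi^{-i}=G_{p^ik}$, and $\Aut(G_k)$ is generated by $\PGL(V)$ and those $\varphi^i$ with $p^i\equiv1\pmod n$.
\end{lemma}

\begin{proof}
The group $\Aut(S)$ normalizes $X$ and acts on $X/S$. In this action $\PGL(V)$ is trivial, $\varphi$ sends $(\nu,j)$ to $(p\nu,j)$, and $\gamma$ sends $(\nu,j)$ to $(-\nu,j)$. Thus $\varphi^i\gamma^\varepsilon$ conjugates $G_k$ to $G_{(-1)^\varepsilon p^ik}$. Since $-p^ik\equiv-1\pmod r$, this index lies in $I$ only for even $\varepsilon$. The statement now follows from Subsection 2.2.
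\end{proof}

\begin{lemma}\label{det}
Let $x\in X$ have lift $g\in\widetilde X$, and let $a$ and $a'$ be the additive orders of $j(x)$ and $\nu(x)$. Let $F'$ be the subfield with $[F:F']=a$, and put $\omega'=N_{F/F'}(\omega)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $g^a$ is linear, and $\nu(x)$ is the unique element of $\Z/n\Z$ such that $\det(g^a)\in(\omega')^{\nu(x)}(F'^\times)^n$.
\item The order of $x$ is divisible by $aa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g(v)=A\tau(v)$, so that $\tau$ generates $\Gal(F/F')$. The matrix of $g^a$ is $A\,\tau(A)\cdots\tau^{a-1}(A)$, which has determinant $N_{F/F'}(\det A)$. The element $\omega'$ generates $F'^\times$, and $n$ divides $|F'^\times|$ because $F_0\subseteq F'$. This proves (i).

The order of $x$ is $am$ for some integer $m$. The scalar $\mu=g^{am}$ commutes with $g$, so $\mu\in F'$. Hence $\det(g^a)^m=\mu^n$ is an $n$-th power in $F'^\times$. By (i), we have $m\nu(x)=0$, so $a'$ divides $m$.
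\end{proof}

\subsection{A criterion for generation}

\begin{definition}[The set $\Omega$]
Let $\Omega$ consist of the following objects:
\begin{itemize}
\item the proper non-zero subspaces of $V$;
\item the sets $\{V_1,\dots,V_m\}$ of subspaces of equal dimension with $V=V_1\oplus\dots\oplus V_m$ and $m\in\{r,r^2\}$;
\item the subfields $E$ of $\End_F(V)$ that contain $F$ and satisfy $[E:F]=r$.
\end{itemize}
The group $\widetilde X$ acts on $\Omega$, by conjugation in the last case. Scalars act trivially, so $X$ acts too. For $x\in X$, we denote by $\Fix(x)$ its set of fixed points on $\Omega$.
\end{definition}

\begin{lemma}\label{criterion}
Let $k\in I$ and $Y\subseteq G_k$. Then $Y$ generates $G_k$ if and only if
$$
Y\not\subseteq D\qquad\mbox{and}\qquad\bigcap_{y\in Y}\Fix(y)=\emptyset\,.
$$
\end{lemma}

\begin{proof}
The group $\SL(V)$ is transitive on non-zero vectors, so it fixes no subspace or decomposition in $\Omega$. Being perfect, it would centralize any field in $\Omega$ that it normalized, which is impossible by absolute irreducibility. So the two conditions are necessary.

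Conversely, assume that they hold, and let $H=\langle Y\rangle$. Then $HS=G_k$. Suppose, for a contradiction, that $S\not\leq H$. Choose an $r$-element $x\in H\setminus D$, so that $j(x)$ and $\nu(x)$ are units. We apply Theorem~\ref{Asch}. Case (i) is excluded by hypothesis.

\medskip
\noindent\textbf{Step 1: Cases (ii), (iii) and (iv).}\\
In case (ii), the index $|F^\times:F_1^\times|=1+|F_1|+\dots+|F_1|^{r-1}$ is divisible by $r$. So every element of $F_1^\times$ is an $r$-th power in $F^\times$, and $\nu(x)\equiv0\pmod r$. In case (iii), the identity $\det(A_1\otimes A_2)=(\det A_1\det A_2)^r$ gives $\nu(x^2)\equiv0\pmod r$. In case (iv), the equation $A^{\mathsf T}BA=\lambda\tau(B)$ gives
$$
(\det A)^2=\lambda^n\,\frac{\tau(\det B)}{\det B}\in(F^\times)^n\,,
$$
so $2\nu(x)=0$. Since $r$ is odd and $\nu(x)$ is a unit, all three cases are impossible.

\medskip
We are left with case (v), in which $L\leq H\leq\Aut(L)$ and $L<S$. Since $H/(H\cap S)$ has order $r^2\geq9$, we have $|\Out(L)|\geq9$. By the classification of finite simple groups, $L$ is of Lie type and is not the Tits group. Let $\ell$ be its characteristic.

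\medskip
\noindent\textbf{Step 2: Case (v), when $r^2$ divides $|O(L)|$.}\\
Here $L$ is one of the groups in Lemma~\ref{Lie}(ii), with $m\geq n$. Since $n\geq9$,
$$
\lfloor m/2\rfloor^2\geq\frac{(n-1)^2}{4}>n+1\,,
$$
so Lemma~\ref{rank} forces $\ell=p$. Then $s\equiv1\pmod r$, which rules out the unitary group. Thus $L=\PSL_m(s)$.

The field $\F_s$ is a splitting field for $\SL_m(s)$ in characteristic $p$ (see \cite{KL}, Proposition 5.4.4). So the traces of the representation on $V$ lie in $F\cap\F_s$, and the representation can be realized over this field. By (v), we get $F\subseteq\F_s$. Together with $m\geq n$, this gives $|L|\geq|S|$, a contradiction.

\medskip
\noindent\textbf{Step 3: Case (v), when $r^2$ does not divide $|O(L)|$.}\\
By Lemma~\ref{Lie}(iii), some $y\in Lx^r\subseteq H$ is conjugate in $\Aut(L)$ to $\phi^r$, where $\phi\in\Phi(L)$ is an $r$-element. Since $L\leq S$, both $j(y)=rj(x)$ and $\nu(y)=r\nu(x)$ have additive order $r$. By Lemma~\ref{det}(ii), the order of $y$ is divisible by $r^2$. Hence $r^3$ divides $|\Phi(L)|$. As $r^3/2>n+1$, Lemmas~\ref{Lie}(i) and~\ref{rank} again force $\ell=p$.

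Now $y^r\neq1$ and $j(y^r)=0$. So the subgroup of order $r$ in $\langle y\rangle$ lies in $\PGL(V)$, and therefore fixes the isomorphism class of $V$ as a module for the covering group of $L$. This subgroup is conjugate in $\Aut(L)$ to a subgroup of $\Phi(L)$. By Lemma~\ref{tensor}, $\dim V=r^2$ is the $r$-th power of an integer. This is impossible, because $r\geq3$.
\end{proof}

\subsection{Points and neighbours}

By a \textit{point} we mean a one-dimensional subspace of $V$. We show that the neighbours of an element determine which points it fixes. As is usual in the study of spread (see \cite{GK}), we use a primitive prime divisor to find an element with few overgroups.

\begin{lemma}\label{pair}
Let $k\in I$, and let $V=P\oplus W$ with $P$ a point. There is $z\in G_k\setminus D$ such that $\Fix(z)=\{P,W\}$.
\end{lemma}

\begin{proof}
Identify $P$ with $F$ and $W$ with the field $K$ of order $q^{n-1}$. Let $K_0$ be the subfield of $K$ of order $q_0^{n-1}$. Since $n$ and $n-1$ are coprime, $\sigma$ extends to a generator $\tau$ of $\Gal(K/K_0)$. Let $\xi$ generate $K^\times$, and define $g\in\widetilde X$ by
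$$
g(v,w)=\big(\lambda\sigma(v),\,\xi\tau(w)\big)\qquad(v\in P,\ w\in W)\,,
$$
where $\lambda\in F^\times$ is chosen so that $\nu(g)=k$. As $j(g)=1$, the image $z$ of $g$ lies in $G_k\setminus D$. It fixes $P$ and $W$.

The map $g^n$ acts on $P$ as an element of $F_0^\times$, and on $W$ as the generator $N_{K/K_0}(\xi)$ of $K_0^\times$. By Zsigmondy's theorem \cite{Zs}, there is a prime $\ell$ such that $q_0$ has order $n-1$ modulo $\ell$. Then $\ell\geq n$, and so $\ell>n$ because $n$ is not prime. Some power $g_1$ of $g^n$ has order $\ell$ and is trivial on $P$. Since $q\equiv q_0\pmod\ell$, the order of $q$ modulo $\ell$ is also $n-1$, so $g_1$ is irreducible on $W$. Thus $P$ and $W$ are the only proper non-zero $g_1$-invariant subspaces.

If $g_1$ fixed a decomposition in $\Omega$, then it would fix each summand, as $\ell>n$. This is impossible, since there are at least three summands. If $g_1$ normalized a field $E\in\Omega$, then it would centralize $E$, as $g_1$ is linear and $\ell\neq r$. Its fixed space $P$ would then be an $E$-space, although $\dim_FP=1$.
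\end{proof}

\begin{coroll}\label{points}
Let $k\in I$, let $1\neq y\in G_k$, and let $P$ be a point. Then $y$ moves $P$ if and only if some neighbour of $y$ in $\Gamma(G_k)$ fixes $P$. In particular, twins fix the same points, and $G_k$ has non-zero spread.
\end{coroll}

\begin{proof}
Two elements that fix $P$ do not generate $G_k$. Conversely, suppose that $yP\neq P$, and choose a hyperplane $W$ containing $yP$ but not $P$. Then $y$ does not fix $W$, since otherwise $P\subseteq y^{-1}W=W$. By Lemma~\ref{criterion}, the element $z$ of Lemma~\ref{pair} is a neighbour of $y$, and it fixes $P$. The last assertion holds because every non-identity element of $\PGaL(V)$ moves a point.
\end{proof}

\subsection{Matching the cosets outside $D$}

\begin{lemma}\label{matching}
Let $k,l\in I$. There is a bijection $\theta\colon G_k\setminus D\to G_l\setminus D$ such that, for every $x\in G_k\setminus D$, the elements $x$ and $\theta(x)$ have the same order and $\Fix(\theta(x))=\Fix(x)$.
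\end{lemma}

\begin{proof}
Write $l=hk$ with $h\in I$. By the Chinese remainder theorem, there is a positive integer $M$ such that $M\equiv h-1\pmod n$ and $M$ is divisible by the $r'$-part of $|\widetilde X|$. Since $h\equiv1\pmod r$, the prime $r$ divides $M$ as well. Therefore
\begin{equation}\label{coprime}
\gcd\big(M+1,|\widetilde X|\big)=1\,.
\end{equation}
For $g\in\widetilde X$ such that $j(g)$ is a unit, put
$$
u(g)\coloneqq g^{nM}\in\GL(V)\,.
$$

\noindent\textbf{Step 1: Every unit of $F[u(g)]$ fixes every object of $\Omega$ fixed by $g$.}\\
Write $u=u(g)$. A subspace invariant under $g$ is invariant under $u$, and hence under $F[u]$.

Suppose that $g$ fixes a decomposition. It permutes at most $r^2$ summands, so the order of the induced permutation has $r$-part at most $n$, and its $r'$-part divides $M$. Hence $u$ fixes every summand, and so does every unit of $F[u]$.

Finally, suppose that $g$ normalizes a field $E\in\Omega$. It induces an element of $\Gal(E/F_0)$, a group of order $nr$. Since $nr$ divides $nM$, the element $u$ centralizes $E$, and so does $F[u]$.

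\medskip
\noindent\textbf{Step 2: Definition of $\theta$.}\\
Let $x\in G_k\setminus D$, let $g$ be a lift of $x$, and write $u=u(g)$. The order of $u$ is a power of $r$, so its minimal polynomial is square-free. As $g$ commutes with $u$, this polynomial is fixed by $\sigma^{j(g)}$, which generates $\Gal(F/F_0)$. Thus $u$ is admissible.

For $\lambda\in F^\times$, we have
\begin{equation}\label{lift}
(\lambda g)^n=N_{F/F_0}(\lambda)\,g^n\,.
\end{equation}
So the coset $U(x)\coloneqq F_0^\times u$ depends only on $x$. For each coset $U$ of $F_0^\times$ that consists of admissible elements, Lemma~\ref{norm} allows us to choose, once and for all, an element
$$
c_U\in F[u]^\times\quad\mbox{with}\quad N_u(c_U)\in U\qquad(u\in U)\,.
$$
Recall that neither $F[u]$ nor $N_u$ depends on the choice of $u\in U$. We define $\theta(x)$ to be the image in $X$ of $cg$, where $c=c_{U(x)}$.

Conjugation by $g$ acts on $F[u]$ as $\sigma_u^{j(g)}$, and $j(g)$ is a unit. Therefore
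\begin{equation}\label{key}
(cg)^n=c\,(gcg^{-1})\cdots(g^{n-1}cg^{1-n})\,g^n=N_u(c)\,g^n\in F_0^\times\,(g^n)^{M+1}\,.
\end{equation}

\noindent\textbf{Step 3: $\theta$ is a bijection onto $G_l\setminus D$ that preserves orders.}\\
Since $c$ is linear, $j(\theta(x))=j(x)$. Taking determinants in \eqref{key} and applying Lemma~\ref{det}(i), we obtain
$$
\nu(\theta(x))=(M+1)\,\nu(x)=hk\,j(x)=l\,j(\theta(x))\,.
$$
Hence $\theta(x)\in G_l\setminus D$.

By \eqref{lift} and \eqref{key}, the element $\theta(x)$ determines the image of $(g^n)^{M+1}$ in $\GL(V)/F_0^\times$. By \eqref{coprime}, it then determines the image of $g^n$. So it determines $U(x)$, hence $c$, and hence $x$. Thus $\theta$ is injective, and it is bijective because $|G_k|=|G_l|$.

The orders of $x$ and $\theta(x)$ are both divisible by $n$, and $\theta(x)^n=(x^n)^{M+1}$ by \eqref{key}. By \eqref{coprime}, the two orders are equal.

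\medskip
\noindent\textbf{Step 4: $\theta$ preserves fixed points.}\\
Step 1, applied to $g$, gives $\Fix(x)\subseteq\Fix(\theta(x))$. By \eqref{key}, we have $u(cg)\in F_0^\times u^{M+1}$. Since $u^{M+1}$ generates $\langle u\rangle$, it follows that
$$
F[u(cg)]=F[u]\,.
$$
In particular, $c^{-1}$ is a unit of $F[u(cg)]$. Step 1, applied to $cg$, now gives $\Fix(\theta(x))\subseteq\Fix(x)$.
\end{proof}

\subsection{The isomorphism of the graphs}

\begin{coroll}\label{bijection}
Let $k,l\in I$. There is a bijection $\theta\colon G_k\to G_l$ that fixes $D$ pointwise and preserves element orders, such that a subset $Y$ generates $G_k$ if and only if $\theta(Y)$ generates $G_l$. In particular, $\theta$ induces an isomorphism from $\Gamma(G_k)$ to $\Gamma(G_l)$.
\end{coroll}

\begin{proof}
Extend the map of Lemma~\ref{matching} by the identity on $D$. The resulting bijection preserves membership of $D$ and sets of fixed points on $\Omega$. So it preserves both conditions of Lemma~\ref{criterion}.
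\end{proof}

Now let $p\equiv1\pmod{r^2}$ and take $b=0$, so that $S=\PSL_{r^2}(p^{r^2})$. The $r$ groups $G_k$ with $k\in I$ are pairwise non-isomorphic by Lemma~\ref{iso}, and they have non-zero spread by Corollary~\ref{points}. Corollary~\ref{bijection} supplies the required bijections. Theorem A is proved.\hfill$\blacksquare$

\section{The proof of Theorem B}

Let $p\equiv1\pmod r$ and $p\not\equiv1\pmod{r^2}$, so that $p$ has order $r$ modulo $n=r^2$. We use the notation of Section 3 with $b=1$. Then $q_0=p^r\equiv1\pmod n$, as required, and $S=\PSL_{r^2}(p^{r^3})$. Let $G=G_1$, which has non-zero spread by Corollary~\ref{points}. By Lemma~\ref{iso},
$$
\Aut(G)=\PGL(V)\langle\varphi^r\rangle=X\,,
$$
and this group has index $r$ in $\PGaL(V)$. It is therefore enough to construct an injective map from $\PGaL(V)$ to $\Aut(\Gw(G))$.

For each $k\in I$, fix a bijection $\theta_k\colon G_k\to G$ as in Corollary~\ref{bijection}. Let $a\in\PGaL(V)$. By Lemma~\ref{iso}, we have $aGa^{-1}=G_k$ for some $k\in I$, and we define
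$$
\beta_a\colon G\longrightarrow G\,,\qquad\beta_a(y)\coloneqq\theta_k(aya^{-1})\,.
$$
This permutation induces an automorphism of $\Gamma(G)$, and hence an element $\overline\beta_a$ of $\Aut(\Gw(G))$. Since $S\leq D$, we have $\beta_a(y)=aya^{-1}$ for every $y\in S$.

Suppose that $\overline\beta_a=\overline\beta_{a'}$, and put $w=a'a^{-1}$. Then $y$ and $wyw^{-1}$ are twins for every non-identity $y\in S$. By Corollary~\ref{points}, they fix the same points. Consequently, for every point $P$, the stabilizers in $S$ of $P$ and of $w^{-1}P$ coincide. As $S$ is $2$-transitive on points, the stabilizer of $P$ fixes no other point, so $wP=P$. The group $\PGaL(V)$ is faithful on points, so $w=1$ and $a=a'$. Hence
$$
\big|\Aut(\Gw(G))\big|\geq|\PGaL(V)|=r\,|\Aut(G)|\,,
$$
which proves Theorem B.\hfill$\blacksquare$

\section{Further directions}

The groups in Theorem A have the same socle and the same quotient by the socle. They differ only in how the two are put together. This leaves room for a weaker form of recognition.

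\begin{openproblem}
Let $G$ and $H$ be insoluble groups of non-zero spread with $\Gamma(G)\cong\Gamma(H)$. Must their socles be isomorphic?
\end{openproblem}

The congruence $k\equiv l\pmod r$ is used twice in our construction. It provides the common subgroup $D$, and in Step 1 of Lemma~\ref{matching} it ensures that $u(g)$ centralizes the extension fields normalized by $g$. We have not determined what happens without it.

\begin{openproblem}
For arbitrary units $k$ and $l$ modulo $r^2$, does $\Gamma(G_k)\cong\Gamma(G_l)$ imply $k\equiv\pm l\pmod r$?
\end{openproblem}

Finally, each graph automorphism constructed in Section 4 agrees on the socle with an automorphism of the socle. Our method therefore gives nothing new when the group is simple.

\begin{openproblem}
Does Question~\ref{CLRq} have a positive answer for non-abelian simple groups? More generally, if $G$ is almost simple of non-zero spread with socle $S$, does $\Aut(\Gw(G))$ embed in $\Aut(S)$?
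\end{openproblem}

\end{document}
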